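\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\I}{\mathbf{I}}
\newcommand{\J}{\mathbf{J}}
\newcommand{\bfH}{\mathbf{H}}
\newcommand{\rk}{\mathbf{rk}}
\newcommand{\cupl}{\mathbf{cup}}
\newcommand{\cat}{\mathbf{cat}}
\newcommand{\barc}{\mathbf{barc}}
\newcommand{\Top}{\mathrm{Top}}
\newcommand{\Ho}{\mathrm{Ho}(\mathrm{Top})}
\newcommand{\VR}{\operatorname{VR}}
\newcommand{\id}{\operatorname{id}}
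\newcommand{\Xb}{X_\bullet}
\newcommand{\Yb}{Y_\bullet}
\newcommand{\de}{d_{\mathrm E}}
\newcommand{\db}{d_{\mathrm B}}
\newcommand{\di}{d_{\mathrm I}}
\newcommand{\dc}{d_{\mathrm C}}
\newcommand{\dr}{d_{\mathrm R}}
\newcommand{\dhi}{d_{\mathrm{HI}}}
\newcommand{\dhc}{d_{\mathrm{HC}}}
\newcommand{\dgh}{d_{\mathrm{GH}}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}

\title{Optimal Stability for Persistent Cup Modules\\ and Related Invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
M\'emoli, Stefanou and Zhou proved that the erosion distance between persistent categorical invariants, such as the rank invariant of the persistent cup module, is a lower bound for the homotopy interleaving distance. We strengthen this theorem without changing the invariants, and we determine how far it can be strengthened.

For every invariant covered by their theorem we define a \emph{completion distance}. It is stable, it dominates the erosion distance, and no stable pseudo-metric exceeds it by more than a factor of $3$. For the rank invariant of the persistent cup module in a fixed degree we find the largest stable pseudo-metric exactly. We call it the \emph{relay distance}. We also give a polynomial-time algorithm that turns the cup module barcodes into a lower bound for the homotopy interleaving distance which is at least $1/(3+\eta)$ times the relay distance.

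The gain is unbounded. There are metric spaces with $O(n)$ points for which the new distances equal $2\dgh=n$, while the erosion distance of every such invariant, and the bottleneck distance of every wedge-additive functor, is at most $1$.
\end{abstract}

\tableofcontents

\section{Introduction}

\head{Stability in TDA.}
The bottleneck distance $\db$ between barcodes is at most the interleaving distance $\di$ between persistence modules \cite{CEH,CCGGO}. An inequality of this kind certifies that two data sets are far apart, so one wants its left-hand side to be as large as possible. For a single barcode the matter is settled: $\db$ is the largest stable pseudo-metric \cite{Les}.

\head{Cup products in TDA.}
Following the work \cite{CMSZ} on the persistent cup-length, M\'emoli, Stefanou and Zhou \cite{MSZ} attached to each \emph{categorical invariant} $\I$ of maps and each persistent space $\Xb$ a function $\I(\Xb)$ on intervals. When $\I$ is unchanged by composition with weak homotopy equivalences, their homotopical stability theorem \cite[Thm.~2]{MSZ} states that
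\begin{equation}\label{eq:msz}
\de(\I(\Xb),\I(\Yb))\le \dhi(\Xb,\Yb).
\end{equation}
Here $\de$ is the erosion distance \cite{Pat} and $\dhi$ is the homotopy interleaving distance \cite{BlL}. Their principal example is the rank invariant of the \emph{persistent cup module} $\Phi(\Xb)$, the flag of powers of the positive-degree cohomology \cite[Thm.~3]{MSZ}. They also showed that the barcode of each power is stable in the bottleneck distance.

Later work has enlarged the supply of invariants. Dey and Rathod \cite{DR} compute the barcodes of the powers in polynomial time and refine them to partition modules. Medina-Mardones and Zhou \cite{MMZ} treat images and kernels of cohomology operations. M\'emoli and Zhou \cite{MZ} treat topological complexity, and replace $\dhi$ in Eqn.~\eqref{eq:msz} by an interleaving distance up to homotopy. An equivariant version appears in \cite{DSS}. In these works the invariants are compared either by erosion or one barcode at a time. Interleaving distances between entire cup modules or cohomology algebras are stable too \cite{MSZ,GL}, but they are not functions of the barcodes.

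\head{Largest stable distances.}
For ordinary barcodes, Ayhan and Needham \cite{AyN} showed that the path metric induced by $\de$ is $\db$. Path metrics for multiparameter modules are studied in \cite{Vip,AlN}, and a universality result for signed barcodes is proved in \cite{BOOS}. To our knowledge, the largest stable distance had not been determined for the invariants of \cite{MSZ}.

\subsection*{Our contributions.}

Call $\I$ \emph{homotopical} if it satisfies the hypothesis of Eqn.~\eqref{eq:msz}. An extended pseudo-metric $\delta$ is \emph{stable} on a class of persistent spaces if $\delta(\I(\Xb),\I(\Yb))\le\dhi(\Xb,\Yb)$ for all $\Xb,\Yb$ in that class. We write $\dhc\le\dhi$ for the interleaving distance in the homotopy category of spaces.

An interleaving allows one to pass from $\Xb$ to $\Yb$ and back any number of times. Erosion records only one round trip. The \emph{completion distance} $\dc$ (Defn.~\ref{def:dc}) asks whether the known values of $\I$ along an arbitrary such route are those of a single sequence of maps.

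\begin{theorem}[Optimal homotopical stability]\label{thm:general}
Let $\I$ be a homotopical categorical invariant, let $\Xb,\Yb$ be persistent spaces, and put $\J_0=\I(\Xb)$ and $\J_1=\I(\Yb)$. Then
\[
\de(\J_0,\J_1)\le\dc(\J_0,\J_1)\le\dhc(\Xb,\Yb)\le\dhi(\Xb,\Yb).
\]
Moreover, every pseudo-metric $\delta$ that is stable on the class of all persistent spaces satisfies $\delta(\J_0,\J_1)\le3\,\dc(\J_0,\J_1)$.
\end{theorem}

For the persistent cup-length and the persistent LS-category, erosion turns out to be optimal already (Prop.~\ref{prop:cupcat}). For cup modules it is not, and neither is the bottleneck distance. The reason is that the barcodes of the different powers share their left endpoints, so they cannot move independently.

Let $\Phi_p$ be the degree-$p$ part of $\Phi$, with levels $\Phi_p^1\supseteq\dots\supseteq\Phi_p^p$. The \emph{relay distance} $\dr$ (Defn.~\ref{def:dr}) is the least time needed to move all $p$ barcodes at once, when each bar must travel inside a bar of the preceding level with the same left endpoint. In the next statement, \emph{tame} means having finitely many critical values and finite-dimensional $\bfH^p$.

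\begin{theorem}[The largest stable distance for cup modules]\label{thm:relay}
Let $p\ge1$, let $\Xb,\Yb$ be tame, and put $\J_0=\rk(\Phi_p(\Xb))$ and $\J_1=\rk(\Phi_p(\Yb))$. Then
\[
\de(\J_0,\J_1)\le\max_\ell\db\big(\barc\,\Phi_p^\ell(\Xb),\barc\,\Phi_p^\ell(\Yb)\big)\le\dr(\J_0,\J_1)\le\dhc(\Xb,\Yb).
\]
Moreover, $\dr$ is the largest pseudo-metric on these rank invariants that is stable on tame persistent spaces.
\end{theorem}

For Vietoris--Rips filtrations, the quantities in both theorems are at most $2\dgh$ by \cite{BlL}. Rmk.~\ref{rmk:qtame} extends $\dr$ from finite to compact metric spaces. Up to a constant that does not depend on $p$, the optimal bound is available in polynomial time.

\begin{theorem}[Computation]\label{thm:algorithm}
In the setting of Thm.~\ref{thm:relay}, suppose that the $2p$ barcodes have $N$ bars in total and that their finite endpoints are integers in $[-M,M]$. Given $\eta\in(0,1)$, one can compute from the barcodes, in time polynomial in $N$, $p$, $\log M$ and $\log(1/\eta)$, a value $\lambda\in[0,\infty]$ with
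\[
\frac{\dr(\J_0,\J_1)}{3+\eta}\le\lambda\le\dc(\J_0,\J_1)\le\dhi(\Xb,\Yb).
\]
\end{theorem}

Finally we compare with the earlier bounds. Let $F$ be a co- or contravariant homotopy functor to vector spaces, finite-dimensional on finite complexes. Call $F$ \emph{additive} if, for connected finite complexes $A$ and $B$, the inclusions induce an isomorphism between $F(A\vee B)$ and $F(A)\oplus F(B)$. Examples are reduced (co)homology in each degree, the $\Phi_p^\ell$ and their quotients, the partition modules of \cite{DR}, and the images and kernels of \cite{MMZ}.

\begin{theorem}[Unbounded improvement]\label{thm:gap}
For every $n\ge1$ there are metric spaces $M_0,M_1$ with $O(n)$ points whose Vietoris--Rips filtrations $\Xb,\Yb$ satisfy:
\begin{enumerate}
\item[(i)] $\de(\I(\Xb),\I(\Yb))\le1$ for every homotopical categorical invariant $\I$;
\item[(ii)] $\db(\barc\,F(\Xb),\barc\,F(\Yb))\le1$ for every additive functor $F$;
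\item[(iii)] for the invariant $\rk\,\Phi_2$, one has $\dc=\dr=2\,\dgh(M_0,M_1)=n$.
\end{enumerate}
\end{theorem}

Several tools are borrowed. The alternating sequence that produces the constant $3$ goes back to the weak stability theorem of Chazal et al.~\cite{CCGGO}; see also \cite{LS}. Lem.~\ref{lem:layer} is a form of the structure theorem for submodules of Bauer and Lesnick \cite{BaL}. The proof of Prop.~\ref{prop:algstab} uses the image interpolation of \cite{CdSGO}, and defining a distance through chains of moves follows \cite{BjL}.

\head{Organization of the paper.}
Sec.~\ref{sec:prelim} fixes notation and describes the rank invariants of persistent flags. In Sec.~\ref{sec:stability} we prove Thm.~\ref{thm:general} and treat the cup-length and the LS-category. Sec.~\ref{sec:cup} contains the proofs of Thm.~\ref{thm:relay}, Thm.~\ref{thm:algorithm} and Thm.~\ref{thm:gap}. Sec.~\ref{sec:discussion} lists what remains open.

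\section{Persistent invariants}\label{sec:prelim}

In Sec.~\ref{sec:theory} we recall the distances and invariants that we use. In Sec.~\ref{sec:layer} we encode the rank invariant of a persistent flag by nested bars. Cohomology is taken over an arbitrary field $K$, and all pseudo-metrics may take the value $\infty$.

\subsection{Persistence theory}\label{sec:theory}

A \textbf{persistent space} is a functor from $(\R,\le)$ to the category $\Top$ of compactly generated weak Hausdorff spaces. For $\eps>0$, let $P_\eps$ be the set $\R\times\{0,1\}$ ordered by
\[
(t,\sigma)\le(t',\sigma')\iff t'-t\ge\eps\,|\sigma'-\sigma|.
\]
An \textbf{$\eps$-interleaving} between two functors on $\R$ is a functor on $P_\eps$ that restricts to them on $\R\times\{0\}$ and $\R\times\{1\}$. The infimum of such $\eps$ is $\di$. The distance $\dhi(\Xb,\Yb)$ is the infimum of $\di$ over persistent spaces weakly equivalent to $\Xb$ and $\Yb$, and $\dhc$ is $\di$ computed in $\Ho$. Hence $\dhc\le\dhi\le\di$. For compact metric spaces, $\dhi(\VR_\bullet(M_0),\VR_\bullet(M_1))\le2\dgh(M_0,M_1)$ \cite{BlL}. Here $\VR_r$ consists of the simplices of diameter at most $\max\{r,0\}$.

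\begin{lemma}\label{lem:reindex}
Let $Z$ be a functor on a totally ordered set $T$. If $\alpha,\beta:\R\to T$ are monotone, with $\alpha(t)\le\beta(t+\eps)$ and $\beta(t)\le\alpha(t+\eps)$ for all $t$, then $Z\circ\alpha$ and $Z\circ\beta$ are $\eps$-interleaved.
\end{lemma}
\begin{proof}
Together $\alpha$ and $\beta$ define a monotone map $P_\eps\to T$. Compose it with $Z$.
\end{proof}

\begin{definition}[\cite{MSZ}]
A \textbf{categorical invariant} assigns to each map $f$ an element $\I(f)$ of a fixed poset, so that $\I(gf)\le\I(f)$ and $\I(gf)\le\I(g)$. It is \textbf{homotopical} if $\I(gf)=\I(f)$ and $\I(hg)=\I(h)$ whenever $g$ is a weak homotopy equivalence. We put $\I(\Xb)([a,t])=\I(X_a\to X_t)$.
\end{definition}

Two such functions $\J_0,\J_1$ are \textbf{$\eps$-eroded} if $\J_{1-\sigma}([a-\eps,t+\eps])\le\J_\sigma([a,t])$ for all $a\le t$ and $\sigma\in\{0,1\}$. The infimum of such $\eps$ is $\de(\J_0,\J_1)$.

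\begin{lemma}\label{lem:ho}
A homotopical categorical invariant descends to $\Ho$.
\end{lemma}
\begin{proof}
Let $Q=|\mathrm{Sing}(\cdot)|$, with its natural weak equivalence $q:QX\to X$. Then $\I(f)=\I(fq)=\I(q\circ Qf)=\I(Qf)$. If $H$ is a homotopy and $i_0,i_1$ are the end inclusions of the cylinder, then $\I(Hi_0)=\I(H)=\I(Hi_1)$. The morphisms $X\to Y$ of $\Ho$ are the homotopy classes of maps $QX\to QY$, so $\I$ is well defined on them.
\end{proof}

The cup-length $\cupl(f)$ of the image of $\bfH^*(f)$ is homotopical. So is the reduced LS-category $\cat(f)$, provided it is evaluated on $Qf$, which changes nothing for CW complexes.

A \textbf{flag} is a vector space with subspaces $V=V^1\supseteq\dots\supseteq V^p$. Morphisms preserve each level, and the rank of a morphism $f$ is $\rk(f)=(\operatorname{rank}f|_{V^\ell})_{\ell}$. A \textbf{persistent flag} is a contravariant functor from $\R$ to flags. Let $\Phi_p^\ell(X)\subseteq\bfH^p(X)$ be spanned by the $\ell$-fold products of positive-degree classes; it vanishes for $\ell>p$. Then $\Phi_p$ is a contravariant functor from $\Ho$ to flags, and $\rk\,\Phi_p$ is a homotopical categorical invariant. The invariant $\rk\,\Phi$ of \cite{MSZ} is the tuple of all the $\rk\,\Phi_p$, and its erosion distance is the supremum of theirs.

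A finite set $\{s_1<\dots<s_m\}$ cuts $\R$ into the \textbf{cells} $(-\infty,s_1),[s_1,s_2),\dots,[s_m,\infty)$. It is a \textbf{critical set} for a persistent space (or flag) if the transition maps within each cell are weak equivalences (or isomorphisms). A persistent flag is \textbf{tame} if it has a critical set and is pointwise finite-dimensional. A persistent space is \textbf{tame} if it has a critical set and the invariant under discussion takes finite values on it.

\subsection{Layered barcodes}\label{sec:layer}

\begin{definition}
A \textbf{layered bar} is a tuple $x=(b;d_1,\dots,d_p)$ in $[-\infty,\infty]$ with $d_1\ge\dots\ge d_p\ge b$. Its \textbf{bars} are the possibly empty intervals $[b,d_\ell)$. A \textbf{layered barcode} $B$ is a finite list of layered bars. Its rank invariant $\rk B$ has components
\[
\rk^\ell B([a,t])=\#\{x\in B: b\le a\text{ and }t<d_\ell\}.
\]
\end{definition}

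Layered bars with $d_1=b$ are allowed and contribute nothing. Once they are discarded, every finite coordinate is an endpoint of a non-empty bar.

We consider arrays $u^\ell(i,j)$, for $1\le\ell\le p$ and $0\le i\le j\le m$, subject to
\begin{equation}\label{eq:mono}
u^\ell(i,j)\ge0,\qquad u^\ell(i,j)\ge u^\ell(i,j+1),\qquad u^\ell(i,j)\ge u^{\ell+1}(i,j)
\end{equation}
wherever the terms are defined. We write $R^\ell(i,j)=\sum_{k\le i}u^\ell(k,j)$.

\begin{lemma}\label{lem:layer}
\begin{enumerate}
\item[(a)] For finite-dimensional flags $U_0\leftarrow\dots\leftarrow U_m$, there is an integer array satisfying Eqn.~\eqref{eq:mono} with $R^\ell(i,j)=\operatorname{rank}(U_j^\ell\to U_i^\ell)$.
\item[(b)] For an integer array satisfying Eqn.~\eqref{eq:mono}, there is a layered barcode $B$ with finite coordinates in $\{1,\dots,m\}$ and $\rk^\ell B([i,j])=R^\ell(i,j)$.
\item[(c)] A tame persistent flag with critical set $S$ has the same rank invariant as some layered barcode with finite coordinates in $S$.
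\end{enumerate}
\end{lemma}
\begin{proof}
(a) Put $U_{-1}=0$ and
\[
u^\ell(i,j)=\dim\big(\operatorname{im}(U_j^\ell\to U_i)\cap\ker(U_i\to U_{i-1})\big).
\]
This is the rank of $U_j^\ell\to U_i$ minus the rank of $U_j^\ell\to U_{i-1}$. The image shrinks when $j$ or $\ell$ grows.

(b) For each $i$ and each $1\le k\le u^1(i,i)$, take the layered bar with $b=i$ and $d_\ell=\min\{j\ge i:u^\ell(i,j)<k\}$, where $\min\emptyset=\infty$. By Eqn.~\eqref{eq:mono} the $d_\ell$ are non-increasing in $\ell$, and exactly $u^\ell(i,j)$ values of $k$ give $d_\ell>j$. Finally replace every coordinate $0$ by $-\infty$.

(c) Apply (a) and (b) to one point from each cell, and replace the coordinate $i$ by $s_i$.
\end{proof}

In (c), the non-empty intervals $[b,d_\ell)$ form the barcode of the $\ell$-th level, since they have the right ranks. The layered barcode itself is not unique.

\section{Stability of persistent invariants}\label{sec:stability}

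In Sec.~\ref{sec:completion} we define the completion distance and prove Thm.~\ref{thm:general}. In Sec.~\ref{sec:cupcat} we show that it equals the erosion distance for the cup-length and the LS-category.

\subsection{The completion distance}\label{sec:completion}

\begin{definition}\label{def:dc}
An \textbf{$\eps$-itinerary} is a non-decreasing sequence $(t_i,\sigma_i)$ in $P_\eps$, indexed by a finite or infinite interval of integers. A \textbf{completion} of $(\J_0,\J_1)$ along it is a sequence of maps of spaces $\cdots\to U_i\to U_{i+1}\to\cdots$ such that
\[
\I(U_i\to U_j)=\J_\sigma([t_i,t_j])\quad\text{whenever } i\le j\text{ and }\sigma_i=\sigma_j=\sigma.
\]
The \textbf{completion distance} $\dc(\J_0,\J_1)$ is the infimum of the $\eps>0$ for which every $\eps$-itinerary admits a completion.
\end{definition}

Nothing is prescribed when $\sigma_i\ne\sigma_j$. Thus $\dc$ depends only on $\I$ and on the two functions $\J_0,\J_1$. An $\eps$-itinerary is also an $\eps'$-itinerary for $\eps'\le\eps$, so completions exist for all $\eps>\dc$. We do not claim a triangle inequality for $\dc$.

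\begin{proof}[Proof of Thm.~\ref{thm:general}]
Let $\eps>\dc(\J_0,\J_1)$. A completion $U_0\to U_1\to U_2\to U_3$ along
\[
(a-\eps,1-\sigma),\quad(a,\sigma),\quad(t,\sigma),\quad(t+\eps,1-\sigma)
\]
gives $\J_{1-\sigma}([a-\eps,t+\eps])=\I(U_0\to U_3)\le\I(U_1\to U_2)=\J_\sigma([a,t])$. Hence $\de\le\dc$.

Next let $G:P_\eps\to\Ho$ be an interleaving of $\Xb$ and $\Yb$. Given an $\eps$-itinerary, put $U_i=QG(t_i,\sigma_i)$, and choose a map $U_i\to U_{i+1}$ in the homotopy class given by $G$. By Lem.~\ref{lem:ho} this is a completion. Hence $\dc\le\dhc$.

Finally let $\delta$ be stable and $\eps>\dc(\J_0,\J_1)$. Take a completion $U:\Z\to\Top$ along the itinerary $(i\eps,\ i\bmod2)$, $i\in\Z$. Define
\[
e(t)=2\Big\lfloor\frac{t+\eps}{2\eps}\Big\rfloor,\qquad o(t)=2\Big\lfloor\frac{t}{2\eps}\Big\rfloor+1.
\]
Both $\eps e(t)$ and $\eps o(t)$ lie in $(t-\eps,t+\eps]$. Also $e(t+\eps)=o(t)+1$ and $o(t+\eps)=e(t)+1$. Put $X'_t=X_{\eps e(t)}$ and $Y'_t=Y_{\eps o(t)}$. By Lem.~\ref{lem:reindex}, each of the pairs
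\[
(\Xb,\Xb'),\qquad(U\circ e,\ U\circ o),\qquad(\Yb',\Yb)
\]
is $\eps$-interleaved. Since $U$ is a completion, $\I(\Xb')=\I(U\circ e)$ and $\I(\Yb')=\I(U\circ o)$. Stability and the triangle inequality give $\delta(\J_0,\J_1)\le3\eps$.
\end{proof}

\subsection{Persistent cup-length and persistent LS-category}\label{sec:cupcat}

\begin{proposition}\label{prop:cupcat}
Let $\I=\cupl$ or $\cat$. On the invariants of tame persistent spaces, $\dc=\de$, and $\de$ is the largest stable pseudo-metric.
\end{proposition}
\begin{proof}
Let $\J_0,\J_1$ be $\eps$-eroded. By Thm.~\ref{thm:general} it suffices to realize them by $\eps$-interleaved tame persistent spaces.

Each $\J_\sigma$ is order-reversing and constant on pairs of cells. So there is a finite set $\mathcal G_\sigma$ of triples $(k,b,d)$, with $k\ge1$, such that
\[
\J_\sigma([a,t])=\max\{k:(k,b,d)\in\mathcal G_\sigma,\ [a,t]\subseteq[b,d)\},\qquad\max\emptyset=0.
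\]
Let $T(k,b,d)$ be the persistent space that equals the torus $\bbT^k$ on $[b,d)$ and a point elsewhere. By Lem.~\ref{lem:reindex} it is $\eps$-interleaved with $T(k,b+\eps,d-\eps)$, which is constantly a point if $d-b\le2\eps$. Hence the two persistent spaces
\[
Z_\sigma=\bigvee_{\mathcal G_\sigma}T(k,b,d)\ \vee\bigvee_{\mathcal G_{1-\sigma}}T(k,b+\eps,d-\eps),\qquad\sigma=0,1,
\]
are $\eps$-interleaved.

Let $A$ be the wedge of the tori of $Z_\sigma$ that are present throughout $[a,t]$. The transition map over $[a,t]$ and $\id_A$ factor through each other, so they have the same invariant. For both choices of $\I$, this is the largest dimension of a torus in $A$ \cite[Ch.~1]{CLOT}. A torus of the second kind in $A$ has $k\le\J_{1-\sigma}([a-\eps,t+\eps])\le\J_\sigma([a,t])$. Therefore $\I(Z_\sigma)=\J_\sigma$.
\end{proof}

\section{Persistent cup modules}\label{sec:cup}

We define the relay distance in Sec.~\ref{sec:relay} and prove Thm.~\ref{thm:relay} in Sec.~\ref{sec:universal}. Sec.~\ref{sec:algorithm} gives the algorithm, and Sec.~\ref{sec:compare} the comparison with earlier bounds. Unless stated otherwise, $\I=\rk\,\Phi_p$.

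\subsection{The relay distance}\label{sec:relay}

\begin{definition}\label{def:dr}
A \textbf{leg} is a pair of layered barcodes $B=(x_1,\dots,x_n)$ and $B'=(x'_1,\dots,x'_n)$ with the same number of entries. Its length is $\max_k\|x_k-x'_k\|_\infty$, where equal infinite coordinates differ by $0$. A \textbf{relay} from $\J_0$ to $\J_1$ is a sequence of legs $(B_1,B_1'),\dots,(B_m,B_m')$ with
\[
\rk B_1=\J_0,\qquad\rk B'_k=\rk B_{k+1}\quad(1\le k<m),\qquad\rk B'_m=\J_1.
\]
The \textbf{relay distance} $\dr(\J_0,\J_1)$ is the infimum of the total lengths of such relays.
\end{definition}

Relays can be reversed and concatenated, so $\dr$ is a pseudo-metric. Between two legs, layered bars with the same left endpoint may hand their inner bars to one another.

\begin{example}
Let $p=2$ and $0<\eta<1$. Consider $\{(0;10,4),(\eta;8,2)\}$ and $\{(0;10,2),(\eta;8,4)\}$. A single leg between their rank invariants has length at least $2$. But we can move both left endpoints to $\eta/2$, exchange the coordinates $4$ and $2$, and move back. This is a relay of length $\eta$.
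\end{example}

\subsection{Stability and universality}\label{sec:universal}

The first ingredient is an algebraic stability theorem for flags.

\begin{proposition}\label{prop:algstab}
Tame persistent flags $V,W$ satisfy $\dr(\rk V,\rk W)\le\di(V,W)$.
\end{proposition}
\begin{proof}
Fix an $\eps$-interleaving, that is, a contravariant functor from $P_\eps$ to flags. We construct a relay of length at most $\eps$.

\emph{Step 1: interpolation.} For $s\in[0,\eps]$ and $a\le t$, consider the flag morphism
\[
\theta^s_{a,t}:V_{t+s}\oplus W_{t+\eps-s}\longrightarrow V_{a-s}\oplus W_{a-\eps+s}
\]
whose four components are the maps of the interleaving. They exist because both target indices lie below both source indices in $P_\eps$. Let $Z^s_t$ be the image of $\theta^s_{t,t}$, with the images of the levels as its levels. Then $Z^s$ is a persistent flag, and its rank invariant is $r_s([a,t])=\rk(\theta^s_{a,t})$.

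The map $\theta^0_{a,t}$ factors as
\[
V_t\oplus W_{t+\eps}\to V_t\to V_a\to V_a\oplus W_{a-\eps}.
\]
The first map is surjective on each level and the last is injective. So $r_0=\rk V$, and symmetrically $r_\eps=\rk W$.

\emph{Step 2: ranks depend only on relative position.} Let $S$ be a common critical set of $V$ and $W$. Let $\Lambda$ be the finite set of affine functions $s\mapsto c\pm s$ and $s\mapsto c\pm(\eps-s)$, for $c\in S$. Call $\{\gamma\in\Lambda:\gamma(s)\le t\}$ the \emph{type} of $t$ at $s$. It determines the cells of $S$ that contain $t\pm s$ and $t\pm(\eps-s)$.

We claim that $r_s([a,t])$ depends only on the types of $a$ and $t$ at $s$. Two triples $(s,a,t)$ with the same types give two maps of the form $V_x\oplus W_y\to V_{x'}\oplus W_{y'}$. Form a third such map by taking the larger of the two values for $x$ and for $y$, and the smaller for $x'$ and for $y'$. It arises from each of the first two by composing on both sides with transition maps that stay within cells. These are isomorphisms of flags, so the three ranks agree. In particular, $Z^s$ is tame with critical set $\{\gamma(s):\gamma\in\Lambda\}$.

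\emph{Step 3: the legs.} Cut $[0,\eps]$ at the finitely many points where two distinct members of $\Lambda$ agree. Let $[s',s'']$ be one of the pieces and $s^*$ an interior point. By Lem.~\ref{lem:layer}(c), $r_{s^*}$ is the rank invariant of a layered barcode whose finite coordinates have the form $\gamma(s^*)$. For $s\in[s',s'']$, replace each $\gamma(s^*)$ by $\gamma(s)$. Weak inequalities are preserved, so we obtain a layered barcode $B(s)$. Its ranks also depend only on types.

For interior $s$ the members of $\Lambda$ are in the same order as at $s^*$, so the same types occur, and $\rk B(s)=r_s$. Now let $s$ be $s'$ or $s''$, and let $a\le t$. Increase $a$ and $t$ slightly, so that their types are unchanged and neither equals any $\gamma(s)$. Their types then remain unchanged when $s$ moves slightly into the interior. So $\rk B(s)=r_s$ holds at the endpoints too.

All members of $\Lambda$ have slope $\pm1$. Thus $(B(s'),B(s''))$ is a leg from $r_{s'}$ to $r_{s''}$ of length at most $s''-s'$. These legs form the required relay.
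\end{proof}

The second ingredient realizes every leg by spaces, over any field.

\begin{proposition}\label{prop:realize}
To each layered barcode $B$ one can assign a tame persistent space $X(B)$ with $\rk(\Phi_p(X(B)))=\rk B$, in such a way that $\di(X(B),X(B'))$ is at most the length of any leg $(B,B')$.
\end{proposition}
\begin{proof}
Consider the sequence of pointed spaces
\[
Z_0=*\to Z_1\to\dots\to Z_p\to Z_{p+1}=*,\qquad Z_j=(\bbS^1)^{p-j}\times\bbS^j\quad(1\le j\le p).
\]
For $1\le j<p$, the map $Z_j\to Z_{j+1}$ applies the collapse $\bbS^1\times\bbS^j\to\bbS^{j+1}$ to the last two factors. It has degree $\pm1$, so it induces an isomorphism on $\bfH^p\cong K$. Since $Z_j$ is a product of $p-j+1$ spheres, $\Phi_p^\ell(Z_j)$ is $K$ for $\ell\le p-j+1$ and is zero otherwise.

For a layered bar $x$, let $\alpha_x(t)$ be the number of its $p+1$ coordinates that are at most $t$, and put $X(x)=Z\circ\alpha_x$. Then $\Phi_p^\ell(X(x)_t)\ne0$ exactly when $b\le t<d_\ell$, and the transition maps between these non-zero spaces are isomorphisms. If $\|x-x'\|_\infty\le\eps$, then Lem.~\ref{lem:reindex} gives a pointed $\eps$-interleaving between $X(x)$ and $X(x')$.

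Put $X(B)=\bigvee_{x\in B}X(x)$. Wedges preserve pointed interleavings, and $\Phi_p$ takes wedges to direct sums.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:relay}]
An $\eps$-matching of barcodes sends the bars containing $[a-\eps,t+\eps]$ injectively to bars containing $[a,t]$. This gives the first inequality.

A leg of length $\eps$ induces an $\eps$-matching on each level, because a bar paired with an empty bar has length at most $2\eps$. The triangle inequality for $\db$ gives the second inequality.

Since $\Phi_p$ is a functor on $\Ho$, we have $\di(\Phi_p(\Xb),\Phi_p(\Yb))\le\dhc(\Xb,\Yb)$. Prop.~\ref{prop:algstab} then gives the third inequality. In particular $\dr$ is stable.

Let $\delta$ be any pseudo-metric that is stable on tame spaces. By Prop.~\ref{prop:realize}, $\delta(\rk B,\rk B')$ is at most the length of the leg $(B,B')$. Summing along a relay gives $\delta\le\dr$.
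\end{proof}

\begin{remark}\label{rmk:qtame}
Let $V$ be a persistent flag that vanishes outside a bounded interval and is q-tame, meaning that $V_t\to V_a$ has finite rank for $a<t$. This holds for $\Phi_p$ of the Vietoris--Rips filtration of a compact metric space \cite{CdSO}. For $h>0$, let $V^{(h)}_t$ be the image of $V_{h\lfloor t/h\rfloor+h}\to V_{h\lfloor t/h\rfloor}$. This persistent flag is tame, it is $h$-interleaved with $V$, and its rank invariant is determined by $\rk V$. Let $W$ satisfy the same assumptions. By Prop.~\ref{prop:algstab}, $\dr(\rk V^{(h)},\rk W^{(h)})$ converges in $[0,\infty]$ as $h\to0$. With the limit as the definition of $\dr$, the inequalities of Thm.~\ref{thm:relay} continue to hold.
\end{remark}

\subsection{Computation}\label{sec:algorithm}

We test for a completion along one itinerary. Because the itinerary alternates, the test is a shortest path problem.

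Let $S$ consist of $0$ and the finite endpoints of the $2p$ barcodes. For $\eps>0$, let $t_0<\dots<t_m$ be the multiples of $\eps$ at distance at most $4\eps$ from $S$, and put $\sigma_i=i\bmod2$. This is an $\eps$-itinerary, and $m<9|S|$. Let $\mathcal S(\eps)$ be the system in integer unknowns $u^\ell(i,j)$ that consists of Eqn.~\eqref{eq:mono} and
\begin{equation}\label{eq:system}
u^\ell(i-1,j)+u^\ell(i,j)=\J^\ell_{\sigma_i}([t_i,t_j])-\J^\ell_{\sigma_i}([t_{i-2},t_j])\qquad(i\le j,\ \sigma_i=\sigma_j).
\end{equation}
Terms with a negative index are zero. By telescoping, Eqn.~\eqref{eq:system} says that $R^\ell(i,j)=\J^\ell_{\sigma_i}([t_i,t_j])$ whenever $\sigma_i=\sigma_j$.

\begin{lemma}\label{lem:test}
\begin{enumerate}
\item[(a)] Solvability of $\mathcal S(\eps)$ can be decided with $O(p^2m^4)$ arithmetic operations.
\item[(b)] If $\mathcal S(\eps)$ has no solution, then $\dc(\J_0,\J_1)\ge\eps$.
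\item[(c)] If $\mathcal S(\eps)$ has a solution, then $\dr(\J_0,\J_1)\le3\eps$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Substitute $y^\ell(i,j)=(-1)^iu^\ell(i,j)$, and add one variable normalized to $0$. Each inequality in Eqn.~\eqref{eq:mono} involves only one value of $i$. The two unknowns in Eqn.~\eqref{eq:system} have values of $i$ of opposite parity. So the system becomes a list of $O(pm^2)$ inequalities $y-y'\le c$, with integers $c$, in $O(pm^2)$ variables. Such a system has an integer solution exactly when its weighted constraint graph has no negative cycle. The Bellman--Ford algorithm decides this \cite[Sec.~24.4]{CLRS}.

(b) Applying $\Phi_p$ and Lem.~\ref{lem:layer}(a) to a completion yields a solution.

(c) Call $(t_{g-1},t_g]$ the \emph{gap} $g$, for $1\le g\le m$. Call it \emph{good} if it has length $\eps$ and $1<g<m$. Each point of $S$ lies in a gap of length $\eps$ that has three further gaps of length $\eps$ on either side. Hence the gaps meeting $S$ are good, and every gap that is not good belongs to three consecutive gaps disjoint from $S$.

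Let $B$ be the layered barcode that Lem.~\ref{lem:layer}(b) attaches to a solution. We claim that each finite coordinate $g$ of $B$ is the index of a good gap. Suppose $(t_i,t_{i+3}]$ is disjoint from $S$. Then
\[
R^\ell(i,i)=R^\ell(i,i+2)=R^\ell(i+2,i+2),
\]
so each bar of $B$ contains both or neither of $i$ and $i+2$. The same holds for $i+1$ and $i+3$. Being an interval, a bar therefore contains all or none of $i,\dots,i+3$. But a non-empty bar with endpoint $g$ contains exactly one of $g-1$ and $g$. This proves the claim.

For $\sigma\in\{0,1\}$, let $\pi_\sigma(g)$ be the endpoint $t_i$ of gap $g$ with $\sigma_i\ne\sigma$. This is a non-decreasing function of $g$. Replacing each finite coordinate $g$ of $B$ by $\pi_\sigma(g)$ gives a layered barcode $B_\sigma$. By the claim, the leg $(B_0,B_1)$ has length at most $\eps$.

Choose a layered barcode $A_\sigma$ for $\J_\sigma$ with finite coordinates in $S$. Moving each coordinate that lies in gap $g$ to $\pi_\sigma(g)$ gives a leg $(A_\sigma,A'_\sigma)$ of length at most $\eps$.

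It remains to check that $\rk A'_\sigma=\rk B_\sigma$. If $c$ lies in gap $g$ and $\sigma_i=\sigma$, then
\[
c\le t_i\iff g\le i\iff\pi_\sigma(g)\le t_i.
\]
So both rank invariants equal $\J_\sigma([t_i,t_j])$ on $[t_i,t_j]$ whenever $\sigma_i=\sigma_j=\sigma$. Both layered barcodes have their finite coordinates in $\{t_i:0<i<m,\ \sigma_i\ne\sigma\}$, and every cell of this set contains a point $t_i$ with $\sigma_i=\sigma$. Hence the rank invariants agree everywhere. The legs $(A_0,A'_0)$, $(B_0,B_1)$, $(A'_1,A_1)$ form a relay of length at most $3\eps$.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:algorithm}]
If $\J_0=\J_1$, return $0$. Otherwise two of the corresponding barcodes differ. Their endpoints are integers, so $\dr\ge1/2$ by Thm.~\ref{thm:relay}. By Lem.~\ref{lem:test}(c), $\mathcal S(1/8)$ has no solution.

For $\eps>M$ the itinerary consists of the points $k\eps$ with $|k|\le4$, and $\mathcal S(\eps)$ does not depend on $\eps$. So if $\mathcal S(M+1)$ has no solution, then $\dc=\infty$ and we return $\infty$.

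In the remaining case, bisect the interval $[1/8,M+1]$, keeping an unsolvable left end $\eps^-$ and a solvable right end $\eps^+$. Stop when $\eps^+-\eps^-\le\eta/24$, and return $\lambda=\eps^-$. By Lem.~\ref{lem:test}, $\lambda\le\dc$ and
\[
\dr\le3\eps^+\le3\lambda+\eta/8\le(3+\eta)\lambda.
\]
The number of tests is $O(\log((M+1)/\eta))$, and each has $m=O(N)$.
\end{proof}

\subsection{Comparison with the earlier bounds}\label{sec:compare}

Fix $n\ge1$ and $p=2$, and consider the layered barcodes
\begin{align*}
B_0&=\{(0;4n,0)\}\cup\{(0;4n,j):1\le j<n\}\cup\{(i;4n,4n):1\le i\le n\},\\
B_1&=\{(n;4n,n)\}\cup\{(0;4n,j):1\le j<n\}\cup\{(i;4n,4n):0\le i<n\}.
\end{align*}
A layered bar $(b;d_1,d_2)$ describes a torus that appears at $b$, becomes a sphere at $d_2$, and disappears at $d_1$. The first sphere is born at $0$ in $B_0$ and at $n$ in $B_1$. The other summands hide this displacement from the earlier bounds.

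Let $\mathcal A_\sigma$, $\mathcal B_\sigma$, $\mathcal C_\sigma$ be the barcodes formed by the non-empty intervals $[b,d_1)$, $[b,d_2)$, $[d_2,d_1)$ of $B_\sigma$, respectively. Then:
\begin{itemize}
\item $\mathcal A_0=\mathcal A_1$.
\item $\mathcal B_\sigma$ consists of $[0,j)$ for $1\le j<n$, and $[i-\sigma,4n)$ for $1\le i\le n$.
\item $\mathcal C_\sigma$ consists of $[j+\sigma,4n)$ for $0\le j<n$.
\end{itemize}
So each of the three pairs is matched by a bijection that moves endpoints by at most $1$.

\head{The metric spaces.}
Let $E$ be a torus $C$ with two discs attached along a meridian and a longitude. Then $E\simeq\bbS^2$, and $\bfH^2(E)\to\bfH^2(C)$ is an isomorphism. Triangulate the pair $(E,C)$ and subdivide barycentrically, so that both are clique complexes of their $1$-skeleta. Extend a spanning tree of $C$ to a spanning tree $\Gamma$ of $E$, and put $D=C\cup\Gamma$. This is $C$ with trees attached, so it is a clique complex homotopy equivalent to $\bbT^2$. The complexes $\Gamma\subset D\subset E$ have the same vertices.

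Take one copy of $E$ for each $(b;4n,d_2)\in B_\sigma$, and wedge the $2n$ copies at a fixed vertex. Let $M_\sigma$ be the vertex set of the wedge. In each copy, give the endpoints of an edge the distance
\[
4n\ \text{ for edges of }\Gamma,\qquad4n+b\ \text{ for edges of }D\setminus\Gamma,\qquad4n+d_2\ \text{ for edges of }E\setminus D.
\]
Give all other pairs of distinct points the distance $8n$. All non-zero distances lie in $[4n,8n]$, so this is a metric.

Write $X^\sigma_t=\VR_{4n+t}(M_\sigma)$; this common translation affects none of our distances. The space $X^\sigma_t$ is discrete for $t<0$ and is a simplex for $t\ge4n$. For $0\le t<4n$ it is a wedge with one summand for each layered bar. That summand is $\Gamma$ if $t<b$, is $D$ if $b\le t<d_2$, and is $E$ if $t\ge d_2$. In particular, $\J_\sigma:=\rk(\Phi_2(X^\sigma_\bullet))$ equals $\rk B_\sigma$.

\begin{proof}[Proof of Thm.~\ref{thm:gap}]
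(i) Let $a\le t$. By Lem.~\ref{lem:ho}, it suffices to show that $f:X^\sigma_{a-1}\to X^\sigma_{t+1}$ factors up to homotopy through $g:X^{1-\sigma}_a\to X^{1-\sigma}_t$.

If $t+1<0$, both maps are identities of discrete sets of the same size. If $a-1<0\le t+1$, or if $t+1\ge4n$, then $f$ is null-homotopic.

In the remaining case, $f$ and $g$ are wedges of maps. Each summand either has the tree $\Gamma$ as its source, or is one of $\id_D$, $\id_E$ and the inclusion $\iota:D\to E$. Call the last three kinds \emph{essential}. For $g$, the number of essential summands, of summands $\id_D$, and of summands $\id_E$ equals the number of bars containing $[a,t]$ in $\mathcal A_{1-\sigma}$, $\mathcal B_{1-\sigma}$, and $\mathcal C_{1-\sigma}$, respectively. The same holds for $f$, with $[a-1,t+1]$ and $\sigma$. By the three bijections above, each count for $f$ is at most the count for $g$.

We can therefore inject the essential summands of $f$ into those of $g$, sending $\id_D$ to $\id_D$ and $\id_E$ to $\id_E$: assign the identities first, and then the copies of $\iota$. The map $\iota$ factors through each of $\id_D$, $\iota$ and $\id_E$. The summands with source $\Gamma$ are null-homotopic relative to the base point. Taking the wedge of these factorizations, and sending all unused summands to the base point, we factor $f$ through $g$ up to homotopy.

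(ii) On $t<0$, the two modules $F(X^\sigma_\bullet)$ are constant and isomorphic. The inclusions from $t<0$ to $t\ge0$ factor through a tree, so they induce zero. Let $\alpha$ be the rank of $F(\iota)$, and write $\dim F(D)=\alpha+\beta$ and $\dim F(E)=\alpha+\gamma$. By additivity, the barcode on $t\ge0$ consists of $\alpha$ copies of $\mathcal A_\sigma$, $\beta$ copies of $\mathcal B_\sigma$ and $\gamma$ copies of $\mathcal C_\sigma$. Hence the bottleneck distance is at most $1$.

(iii) Pair $(0;4n,0)$ with $(n;4n,n)$, each $(0;4n,j)$ with itself for $1\le j<n$, and $(i;4n,4n)$ with $(i-1;4n,4n)$. This gives a bijection $M_0\to M_1$ of distortion at most $n$. So $2\dgh(M_0,M_1)\le n$. By Thm.~\ref{thm:general} and Thm.~\ref{thm:relay}, it remains to prove $\dr\ge n$ and $\dc\ge n$.

For $\J=\rk B$ and $a\le t\le t'$, put
\begin{equation}\label{eq:h}
h_\J(a,t,t')=\J^1([a,t])-\J^2([a,t'])=\#\{x\in B:b\le a,\ d_1>t,\ d_2\le t'\}.
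\end{equation}
The second expression shows that a leg of length $\eps$ from $\J$ to $\J'$ gives
\[
h_\J(a,t,t')\le h_{\J'}(a+\eps,t-\eps,t'+\eps),
\]
provided $a+\eps\le t-\eps$. The first expression shows that $h_\J$ depends only on $\J$, so these inequalities can be chained along a relay. A relay from $\J_0$ to $\J_1$ of total length $\eps<n$ would therefore give
\begin{equation}\label{eq:false}
n=h_{\J_0}(0,2n,2n)\le h_{\J_1}(\eps,2n-\eps,2n+\eps)=n-1,
\end{equation}
which is false. Hence $\dr\ge n$.

Finally, suppose $0<\eps<n$ and that there is a completion $U_0\to\dots\to U_4$ along
\[
(0,0),\quad(\eps,1),\quad(2n-\eps,1),\quad(2n,0),\quad(2n+\eps,1).
\]
By Lem.~\ref{lem:layer}, the ranks of the flags $\Phi_2(U_i)$ come from a layered barcode. Applying Eqn.~\eqref{eq:h} to it gives $R^1(0,3)-R^2(0,3)\le R^1(1,2)-R^2(1,4)$. This is Eqn.~\eqref{eq:false} again. Hence $\dc\ge n$.
\end{proof}

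\begin{remark}
The gap in Thm.~\ref{thm:gap} has the largest possible order. If two tame persistent flags have a common non-empty critical set $S$, then their rank invariants satisfy $\dr\le2(|S|-1)\,\de$ whenever $\de<\infty$. In the example, $|S|=n+2$ and $\dr\ge n\,\de$.

To prove the bound, let $\eps>\de$ and split $S$ into maximal runs whose consecutive differences are at most $2\eps$. In layered barcodes for $\J_0$ and $\J_1$, move each finite coordinate to the midpoint of its run. This gives two legs of length at most $(|S|-1)\eps$. Before, between and after the runs there are points at distance more than $\eps$ from $S$. For such points $a\le t$,
\[
\J_\sigma([a,t])=\J_\sigma([a-\eps,t+\eps])\le\J_{1-\sigma}([a,t])\qquad(\sigma=0,1).
\]
So the two legs end at the same rank invariant.
\end{remark}

\section{Discussion}\label{sec:discussion}

\head{Other flags.}
Prop.~\ref{prop:algstab} and the test $\mathcal S(\eps)$ do not involve cup products. They give lower bounds for the interleaving distance between any two tame persistent flags. One example is the image of a linear cohomology operation inside its target, where they compare the two barcodes jointly.

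\head{Coupling different degrees.}
The exact optimality in Thm.~\ref{thm:relay} concerns one degree at a time. For the full invariant $\rk\,\Phi$, Thm.~\ref{thm:general} gives a bound that is optimal up to the factor $3$, but we have no algorithm for it. One would need to know which rank arrays can occur in all degrees simultaneously.

\head{Constants and complexity.}
We do not know whether the constant $3$ in Thm.~\ref{thm:general} is sharp, or whether $\dr$ can be computed exactly in polynomial time. The value $\lambda$ of Thm.~\ref{thm:algorithm} is a certified lower bound for $\dhi$; we do not claim that it is at most $\dr$.

\end{document}
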